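\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\U}{\mathsf U}
\newcommand{\sn}{\mathfrak s}
\newcommand{\cs}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
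\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Kendall--Cranston Couplings on Metric Measure Spaces]{Kendall--Cranston Couplings on Metric Measure Spaces with Variable Ricci Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On $\RCD$ spaces with a variable lower Ricci bound $k$ and a dimension bound $N\in[1,\infty]$ we construct strong Markov couplings of two Brownian motions whose distance $\rho$ satisfies
\[d\rho\le\sigma\,dW+\tfrac12 I\,dt .\]
Here $I$ is the index form of Riemannian comparison geometry, with the sharp constant $N-1$. The noise $\sigma$ can be prescribed anywhere between the values for parallel transport and for reflection. We show that
\begin{itemize}
\item these couplings, with arbitrary speeds of the two particles if $N<\infty$, characterize the Bochner inequality $\BE(k,N)$;
\item for every $\sigma$, the best possible drift is the infinitesimal change of the $W_1$-distance between heat kernels;
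\item $W_1$-contraction of the heat flow implies the $\RCD(K,\infty)$ condition, even without an a priori curvature bound, provided distance functions solve the eikonal equation. This proviso cannot be dropped.
\end{itemize}
In particular, on $\RCD(K,N)$ spaces with $K>0$ and $1<N<\infty$ there is a coupling such that a.s.\ for all $s,t\ge0$
\[\sin\Big(\sqrt{\tfrac K{N-1}}\,\frac{\rho_{s+t}}2\Big)\le e^{-Kt/2}\,\sin\Big(\sqrt{\tfrac K{N-1}}\,\frac{\rho_s}2\Big).\]
\end{abstract}

\maketitle

\section{Heat Flow and Brownian Couplings}

In what follows, $(X,d)$ is a complete separable length space with more than one point. The Borel measure $m$ has full support and satisfies $\int e^{-Cd^2(x_0,\cdot)}dm<\infty$ for some $x_0$ and $C$. We write $\lip f$ for the slope of $f$, $|\nabla f|$ for its minimal weak upper gradient, and $\Gamma(f)=|\nabla f|^2$. We assume that the energy $\E(f)=\int\Gamma(f)\,dm$ is quadratic, and that each $f\in\Dom(\E)$ with $|\nabla f|\le1$ has a $1$-Lipschitz version. The Lipschitz functions of bounded support form the class $\Lip_{bs}(X)$.

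\subsection{The Heat Flow}

Let $\Delta$ be the generator of $\E$ and $P_t=e^{t\Delta}$. For $K\in\R$, three properties are equivalent by \cite{AGS3}: the condition $\CD(K,\infty)$, the contraction of $W_2$ by the factor $e^{-Kt}$ along the heat flow, and the Bochner inequality $\BE(K,\infty)$. If they hold, $X$ is called an $\RCD(K,\infty)$ space.

\emph{In Chapters 1--3, $X$ is an $\RCD(K,\infty)$ space for some $K\in\R$.} The value of $K$ will only affect error terms. We put
\[v(t)=2\int_0^te^{-2Ks}\,ds .\]

\begin{proposition}[\cite{AGS2,AGMR,AGS3,Sav}]\label{facts}\
\begin{itemize}
\item[\bf(i)] $P_t$ is given by Markov kernels $p_t(x)=p_t(x,\cdot)$, which are $W_2$-continuous in $(t,x)\in[0,\infty)\times X$. For $t>0$ it maps bounded Borel functions to Lipschitz functions. From every point there starts a Brownian motion, that is, a continuous Markov process with generator $\frac12\Delta$.
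\item[\bf(ii)] $W_\infty(p_t(x),p_t(y))\le e^{-Kt}d(x,y)$, and $|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|$ for $f\in\Dom(\E)$.
\item[\bf(iii)] For $f\in\Lip_{bs}(X)$ and $t>0$, everywhere on $X$,
\[e^{2Kt}v(t)\,(\lip P_tf)^2\le P_t(f^2)-(P_tf)^2\le v(t)\,P_t\Gamma(f).\]
\item[\bf(iv)] If $f\in\Dom(\E)$ and $\zeta$ are bounded and continuous and $|\nabla f|\le\zeta$ a.e., then $\lip f\le\zeta$ everywhere.
\end{itemize}
\end{proposition}

\subsection{Couplings and their Distance Process}

Let $D$ be the diagonal of $X^2$ and $X^2_*=X^2\setminus D$. A \emph{coupling with speeds $a,b>0$} is a process $B=(B^1,B^2)$ such that $(B^1_{t/a^2})_{t\ge0}$ and $(B^2_{t/b^2})_{t\ge0}$ are Brownian motions. We always write $\rho_t=d(B^1_t,B^2_t)$.

\begin{definition}
A \emph{drift bound} is an upper semicontinuous function $I:X^2_*\to[-\infty,\infty)$ which is bounded from above on each strip $\{\delta\le d\le1/\delta\}$, $\delta>0$.

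A coupling satisfies the \emph{distance inequality with drift $I$ and noise $(\sigma_t)$} if, for some filtration to which $B$ is adapted, $(\sigma_t)$ is progressively measurable with values in $[0,a+b]$, and there is a continuous martingale $M$ with $d\langle M\rangle_t=\sigma_t^2\,1_{\{\rho_t>0\}}dt$ such that a.s.
\begin{equation}\label{dist}
\rho_t-\rho_s\le M_t-M_s+\frac12\int_s^tI(B_r)\,dr
\qquad\text{whenever $\rho>0$ on $[s,t]$.}
\end{equation}
\end{definition}

In $\R^n$, the noise is $|a-b|$ for the parallel coupling and $a+b$ for the coupling by reflection. The drift will be governed by the upper semicontinuous function
\begin{equation}\label{Lambda}
\Lambda_{a,b}(x,y)=\limsup_{t\downarrow0,\ (x',y')\to(x,y)}\frac{W_1\big(p_{a^2t}(x'),p_{b^2t}(y')\big)-d(x',y')}t
\end{equation}
on $X^2_*$. The quotient $-\Lambda_{1,1}/d$ is a locally uniform version of the coarse Ricci curvature of \cite{Oll,Vey}.

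\subsection{Earlier Work and New Results}

On Riemannian manifolds, (\ref{dist}) with the index form as drift goes back to Kendall \cite{Ken} and Cranston \cite{Cr}. See \cite{KS} for weighted manifolds and \cite{Kuw} for different speeds. These constructions rest on the second variation of arc length.

For $\RCD(K,\infty)$ spaces, Sturm \cite[Theorem 2.9]{St1} obtained a coupling with $\rho_{s+t}\le e^{-Kt/2}\rho_s$. The same paper introduced the condition $\CD(k,\infty)$ for functions $k$. Braun, Habermann and Sturm extended the coupling to such bounds. Let $\underline k(x,y)$ be the limit as $\eps\to0$ of the infimum of the mean value of $k$ over geodesics from $B_\eps(x)$ to $B_\eps(y)$.

\begin{theorem}[{\cite[Theorem 1.1]{BHS}}]\label{BHS}
Let $k:X\to\R$ be lower semicontinuous and bounded from below. Then $\CD(k,\infty)$ and $\BE(k,\infty)$ are equivalent. They hold if and only if for all initial distributions there is a coupling with $a=b=1$ such that a.s.
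\[\rho_t\le\exp\Big(-\frac12\int_s^t\underline k(B_r)\,dr\Big)\,\rho_s\qquad(\forall s\le t).\]
\end{theorem}

This is (\ref{dist}) with zero noise and drift $-\underline k\,d$. The estimate does not see the dimension, and the pair is not claimed to be a Markov process. We go beyond it in three directions.

First, Theorem \ref{optimal} determines all attainable drift bounds: they are those with $I\ge\Lambda_{a,b}$. Each is attained by a strong Markov process, with any continuous noise between $|a-b|$ and $a+b$. This is new already for $a=b$ and zero noise. On manifolds and away from the cut locus, that case is due to Veysseire \cite{Vey}.

Second, our main result, Theorem \ref{main}, shows that $\BE(k,N)$ is equivalent to the existence of these couplings with the Riemannian index form as drift. For finite $N$, the closest earlier results in the nonsmooth setting are the $W_2$-estimates of \cite{EKS,Kuw,St2}, which involve $N$ rather than $N-1$, and the study of the distance from a fixed point in \cite{KK}.

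Third, the equivalence includes a $W_1$-estimate. The characterizations in \cite{BHS} use $W_p$ with $p>1$ or, dually, $L^q$-gradient estimates with $q<\infty$; see also \cite{Han}. The endpoint $p=1$ is known on manifolds \cite{RS}. In Chapter 4 we prove it for constant bounds with a first order hypothesis in place of the standing curvature assumption. For variable $k$ we retain the uniform lower bound, as do \cite{St1,BHS}.

The discrete approximation in Chapter 2 follows the scheme of \cite{St1}, and the Markov selection is Krylov's \cite{Kry}. To our recollection, Kuwada announced in talks a reflection-type coupling on $\RCD(K,\infty)$ spaces based on Gaussian isoperimetry for heat kernels. We know of no published account, but the idea of using isoperimetry for this purpose should be credited to him.

\section{Markovian Couplings with Optimal Drift}

We denote by $\xi$ a standard normal random variable and by $\Phi$ its distribution function.

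\subsection{Gaussian Comparison}

In the smooth setting, the next lemma combines the two isoperimetric inequalities of Bakry and Ledoux \cite{BL}, as in \cite[Section 3]{BGL}; see also \cite{AM}. We give a proof which can be reused in Chapter 4.

\begin{lemma}\label{gauss}
Let $f$ be $1$-Lipschitz, $x,y\in X$, $t>0$ and $\alpha,z\in\R$. If $p_t(y,\{f\ge\alpha\})\ge\Phi(-z)$, then for all $r\ge0$
\[p_t\big(x,\{f\ge\alpha-r\}\big)\ge\Phi\Big(-z+\frac{r-e^{-Kt}d(x,y)}{\sqrt{v(t)}}\Big).\]
\end{lemma}

\begin{proof}
Let $F\in\Lip_{bs}(X)$ be $1$-Lipschitz and $\eps>0$. Put
\[u_s=P_s\Phi(F/\eps),\qquad Z_s=\Phi^{-1}(u_s),\qquad\lambda_s=\sqrt{\eps^2+v(s)}.\]
Then $u_s-\frac12\in\Dom(\E)$, and $u$ takes values in a compact subset of $(0,1)$. For smooth $\psi$, the chain rule gives
\begin{equation}\label{chain}
\frac d{ds}P_{t-s}\psi(s,u_s)=P_{t-s}\big(\partial_s\psi-\partial_u^2\psi\cdot\Gamma(u_s)\big).
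\end{equation}

\emph{Step 1.} We claim that for all $t>0$
\begin{equation}\label{step1}
\Lip(Z_t)\le e^{-Kt}/\lambda_t .
\end{equation}
The function $\U=\Phi'\circ\Phi^{-1}$ satisfies $\U\U''=-1$. Let $\Psi(s)=P_{t-s}\U(u_s)$. By (\ref{chain}), Cauchy--Schwarz and Proposition \ref{facts}(ii), a.e.
\[(\Psi^2)'=2\Psi\,P_{t-s}\Big(\frac{\Gamma(u_s)}{\U(u_s)}\Big)\ge2\big(P_{t-s}|\nabla u_s|\big)^2\ge2e^{2K(t-s)}\Gamma(u_t).\]
Moreover $\U(u_0)\ge\eps|\nabla u_0|$, so $\Psi(0)\ge\eps e^{Kt}|\nabla u_t|$. Integration yields $\U(u_t)^2\ge e^{2Kt}\lambda_t^2\,\Gamma(u_t)$, which is (\ref{step1}).

\emph{Step 2.} Let $c_s=r/\lambda_s$ and $\psi(s,u)=\Phi(\Phi^{-1}(u)+c_s)$. Since $c_s'=-c_se^{-2Ks}/\lambda_s^2$, (\ref{step1}) gives
\[\partial_s\psi-\partial_u^2\psi\cdot\Gamma(u_s)=\Phi'(Z_s+c_s)\big(c_s'+c_s\Gamma(Z_s)\big)\le0.\]
Hence $\Phi(Z_t+c_t)\le P_t\Phi((F+r)/\eps)$, everywhere by continuity. Using (\ref{step1}) once more,
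\[P_t\Phi\Big(\frac{F+r}\eps\Big)(x)\ge\Phi\bigg(\Phi^{-1}\Big(P_t\Phi\Big(\frac F\eps\Big)(y)\Big)+\frac{r-e^{-Kt}d(x,y)}{\lambda_t}\bigg).\]
This extends to every $1$-Lipschitz $F$ by truncating at $\pm(n-d(x_0,\cdot))_+$. Take $F=f-\alpha'$ with $\alpha'<\alpha$, let $\eps\to0$, and then let $\alpha'\uparrow\alpha$.
\end{proof}

Let $x_n\to x$, $t_n\downarrow0$ and $\delta>0$. For large $n$ the ball of radius $\delta/2$ around $x_n$ has $p_{t_n}(x_n)$-measure at least $\frac12$. The lemma, with $f=-d(x_n,\cdot)$ and both points equal to $x_n$, then gives Gaussian tails. In particular
\begin{equation}\label{tail}
\int_{\{d(x_n,\cdot)>\delta\}}\big(1+d(x_n,\cdot)\big)\,dp_{t_n}(x_n)=o(t_n).
\end{equation}

\subsection{Couplings for a Single Time Step}

Fix speeds $a,b>0$. The following lemma is the key to this chapter. It shows that a bound for $W_1$ controls all increasing functions of the distance at once.

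\begin{lemma}\label{onestep}
Let $(x_0,y_0)\in X^2_*$ and $\Lambda_{a,b}(x_0,y_0)<c<\infty$. For all $(x,y)$ near $(x_0,y_0)$, all $t$ below a positive constant, and all $\sigma\in[|a-b|,a+b]$, there is a coupling $\pi$ of $p_{a^2t}(x)$ and $p_{b^2t}(y)$ such that
\begin{equation}\label{dom}
\int\varphi(d)\,d\pi\le\EE\,\varphi\big(d(x,y)+ct+\sigma\sqrt{2t}\,\xi\big)+t^2
\end{equation}
for every continuous nondecreasing $\varphi:\R\to[0,1]$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\Lambda_{a,b}(x_0,y_0)<c-2\eps$. Then choose $0<h<d(x_0,y_0)/8$ such that $|K|(a^2+b^2)h<\eps$ and, for small $t$,
\begin{equation}\label{w1}
W_1\big(p_{a^2t}(x'),p_{b^2t}(y')\big)\le d(x',y')+(c-2\eps)t
\end{equation}
on $B_{2h}(x_0)\times B_{2h}(y_0)$. Let $x\in B_h(x_0)$ and $y\in B_h(y_0)$, and put $\mu=p_{a^2t}(x)$, $\nu=p_{b^2t}(y)$. On an almost minimizing curve from $x$ to $y$ pick $x',y'$ with
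\[d(x,x')=d(y,y')=h,\qquad 2h+d(x',y')\le d(x,y)+t^2.\]
The terms $o(t)$ below depend only on $K,a,b,h$.

\emph{Step 1: a quantile at $y$ is bounded by the mean at $y'$.} Let $g$ be $1$-Lipschitz, $|z|\le t^{-1/4}$, and $\nu(g\ge\alpha)\ge\Phi(-z)$. Put $\tau=b^2t$ and
\[Y=\sqrt{v(\tau)}\,(\xi-z)-e^{-K\tau}h .\]
By Lemma \ref{gauss}, the law of $g$ under $p_\tau(y')$ stochastically dominates that of $\alpha+\min\{0,Y\}$. We have $\EE Y_+=o(t)$ and $\sqrt{v(\tau)}=b\sqrt{2t}+O(t^{3/2})$. Therefore
\begin{equation}\label{quant}
\alpha\le P_{b^2t}\,g(y')+h+|K|b^2ht+b\sqrt{2t}\,z+o(t).
\end{equation}
The same holds with $\mu,x',a$ in place of $\nu,y',b$.

\emph{Step 2: distances between sets.} Let $A_1,A_2$ be Borel sets with $\mu(A_1)\ge\Phi(-z_1)$ and $\nu(A_2)\ge\Phi(-z_2)$, where $|z_i|\le t^{-1/4}$. Put $f=d(\cdot,A_1)$. Apply (\ref{quant}) to $\nu$ with $g=f$, $\alpha=d(A_1,A_2)$, and to $\mu$ with $g=-f$, $\alpha=0$. Add the two estimates and bound $P_{b^2t}f(y')-P_{a^2t}f(x')$ by (\ref{w1}). For small $t$ this gives
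\begin{equation}\label{sets}
d(A_1,A_2)\le d(x,y)+ct+\sqrt{2t}\,(az_1+bz_2).
\end{equation}

\emph{Step 3: duality.} Fix $\varphi$, and let $u,w\in C_b(X)$ satisfy $u(p)+w(q)\le\varphi(d(p,q))$ for all $p,q\in X$. Put
\[u^*(z)=\sup\{\alpha:\ \mu(u\ge\alpha)\ge\Phi(-z)\},\]
and define $w^*$ in the same way using $\nu$. Then $u^*(\xi)$ has the law of $u$ under $\mu$, and likewise for $w$. The sets $A_1=\{u\ge u^*(z_1)\}$ and $A_2=\{w\ge w^*(z_2)\}$ have measures at least $\Phi(-z_1)$ and $\Phi(-z_2)$, and
\[u^*(z_1)+w^*(z_2)\le\varphi\big(d(A_1,A_2)\big)\le1 .\]
Let $\xi_1,\xi_2$ be jointly Gaussian standard normal variables with correlation $(\sigma^2-a^2-b^2)/(2ab)\in[-1,1]$. Then $a\xi_1+b\xi_2$ has the law of $\sigma\xi$. Substituting $z_i=\xi_i$ and using (\ref{sets}), we obtain
\[\int u\,d\mu+\int w\,d\nu\le\EE\,\varphi\big(d(x,y)+ct+\sigma\sqrt{2t}\,\xi\big)+4\Phi(-t^{-1/4}).\]
For small $t$ the last term is at most $t^2$. By Kantorovich duality, for each $\varphi$ some coupling satisfies (\ref{dom}).

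Finally, the couplings of $\mu$ and $\nu$ form a compact convex set, and the functions $\varphi$ form a convex set. The difference of the two sides of (\ref{dom}) is affine in each variable and continuous in $\pi$. The minimax theorem \cite{Fan} provides one $\pi$ for all $\varphi$.
\end{proof}

\subsection{Coupled Markov Processes}

Let $I$ be a drift bound and let $\sigma:X^2_*\to[|a-b|,a+b]$ be continuous. Choose continuous functions $I_j>I$ on $X^2_*$ which are bounded on each strip and decrease to $I$. Let $\T$ be the set of smooth nondecreasing functions on $\R$ whose derivative has compact support in $(0,\infty)$. For $\varphi\in\T$ put
\[L_j\varphi=\tfrac12\big(\varphi'(d)\,I_j+\varphi''(d)\,\sigma^2\big).\]
Extended by $0$ to $D$, this belongs to $C_b(X^2)$.

Let $B$ be the coordinate process on $\Omega=C([0,\infty),X^2)$, with its natural filtration $(\F_t)$. For $z\in X^2$, let $\C(z)$ be the set of laws on $\Omega$ with $B_0=z$ a.s.\ and the following two properties.
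\begin{itemize}
\item[\bf(a)] $\EE[g(B^1_{s+t})\,|\,\F_s]=P_{a^2t/2}\,g(B^1_s)$ for all $g\in C_b(X)$ and $s,t\ge0$, and likewise for $B^2$ with $b$ in place of $a$.
\item[\bf(b)] $\varphi(\rho_t)-\int_0^tL_j\varphi(B_s)\,ds$ is a supermartingale for all $j$ and all $\varphi\in\T$.
\end{itemize}
Both conditions are closed under weak convergence, jointly in $z$ and the law. By (a) the laws of $B^1$ and $B^2$ are fixed. So $\C(z)$ is compact and $z\mapsto\C(z)$ has a closed graph.

We will use the following selection theorem \cite[Theorem 18.18]{Kec}: a Borel set with compact sections in a product of Polish spaces has a Borel projection and admits a Borel selection.

\begin{lemma}\label{exist}
If $\Lambda_{a,b}\le I$, then $\C(z)\ne\emptyset$ for all $z\in X^2$.
\end{lemma}

\begin{proof}
Condition (b) becomes stronger as $j$ grows. By compactness it suffices to satisfy it for one fixed $j$.

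Let $t=2^{-n}$. Consider the pairs $((x,y),\pi)$ such that $(x,y)\in X^2_*$ and $\pi$ is a coupling of $p_{a^2t}(x)$ and $p_{b^2t}(y)$ satisfying (\ref{dom}) with $c=I_j(x,y)$ and $\sigma=\sigma(x,y)$. They form a Borel set with compact sections. Let $q_n((x,y),\cdot)$ be a Borel selection where the section is nonempty, and the product coupling elsewhere. By Lemma \ref{onestep}, on any compact subset of $X^2_*$ the sections are nonempty for large $n$. Hence for $\varphi\in\T$ and compact $\KK\subset X^2$,
\begin{equation}\label{consistent}
\int\varphi(d)\,dq_n(z',\cdot)\le\varphi(d(z'))+2t\,L_j\varphi(z')+o(t)\quad\text{uniformly in }z'\in\KK .
\end{equation}
Indeed, let $\varphi'=0$ on $[0,\delta]$. On $\KK\cap\{d\ge\delta/2\}$ use (\ref{dom}) and Taylor's formula. On $\KK\cap\{d\le\delta/2\}$ use (\ref{tail}).

Run the Markov chain with kernel $q_n$ from $z$ at the times $0,2t,4t,\dots$ Fill in each component by conditionally independent Brownian bridges. The resulting law $\PP_n$ satisfies (a) whenever $s$ is a grid time. In particular its two marginals do not depend on $n$, so a subsequence converges to some $\PP$. The limit satisfies (a) for dyadic $s$, and then for all $s$ by continuity.

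To verify (b), fix dyadic $s<s'$, a continuous $\F_s$-measurable $G:\Omega\to[0,1]$, and $\eps>0$. By tightness there is a compact set $\KK$ which the path leaves before time $s'$ with $\PP_n$-probability at most $\eps$, for all $n$. Let $S$ be the process in (b), and let $S^n$ be its version in which the integral is replaced by the left Riemann sum. Sum (\ref{consistent}) up to the first grid time at which the chain is outside $\KK$. Since $S^n$ is uniformly bounded on $[0,s']$, we get
\[\EE_n\big[G\,(S^n_{s'}-S^n_s)\big]\le o(1)+C\eps,\]
with $C$ independent of $\eps$. The Riemann sums converge uniformly on compact subsets of $\Omega$. Hence $\EE[G(S_{s'}-S_s)]\le0$, and (b) follows by continuity in time.
\end{proof}

\begin{lemma}\label{markov}
If all $\C(z)$ are nonempty, there is a Borel selection $\PP_z\in\C(z)$ which is a strong Markov family. If $a=b$, it can be chosen so that $B$ stays in $D$ after hitting $D$.
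\end{lemma}

\begin{proof}
We follow \cite{Kry} and \cite[Chapter 12]{SV}. Let $R_\lambda$ be the resolvent of $\frac{a^2}2\Delta$. By uniqueness of Laplace transforms, (a) for $B^1$ says that the processes
\[R_\lambda g(B^1_t)-\int_0^t(\lambda R_\lambda g-g)(B^1_s)\,ds\]
are martingales, and similarly for $B^2$. Countably many $\lambda$, $g$ and $\varphi$ suffice in (a) and (b). Thus $\C(z)$ is defined by requiring that $F(B_t)-\int_0^tH(B_s)ds$ be a supermartingale for countably many pairs $F,H\in C_b(X^2)$. By optional stopping, as in \cite[Theorems 1.2.10 and 6.1.2]{SV}, the following hold for each bounded stopping time $\tau$ and each $\PP\in\C(z)$.
\begin{itemize}
\item[$(\alpha)$] The conditional law of $B_{\tau+\cdot}$ given $\F_\tau$ belongs a.s.\ to $\C(B_\tau)$.
\item[$(\beta)$] If $\mathbb Q_{z'}\in\C(z')$ is a Borel selection, then following $\PP$ up to $\tau$ and $\mathbb Q_{B_\tau}$ afterwards gives an element of $\C(z)$.
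\end{itemize}

Consider any family of nonempty compact sets with Borel graph and with properties $(\alpha)$ and $(\beta)$. Given $\lambda>0$ and a bounded upper semicontinuous $H$, keep only the maximizers of $\EE\int_0^\infty e^{-\lambda t}H(B_t)dt$. The new sets are nonempty and compact. The maximal value is Borel in $z$ by the selection theorem, so the new graph is Borel. Property $(\alpha)$ persists, since otherwise pasting in a selection of maximizers at time $\tau$ would increase the value. Property $(\beta)$ persists, since such pasting does not decrease the value.

Apply this first with $(\lambda,H)=(1,1_D)$. Then apply it successively with all pairs formed by a positive rational $\lambda$ and an element $H$ of a countable measure-determining subset of $C_b(X^2)$. The intersection of the resulting sets is nonempty, has a Borel graph and satisfies $(\alpha)$. For each $z$, all its elements have the same one-dimensional distributions. By $(\alpha)$ they have the same finite-dimensional distributions. So there is just one element $\PP_z$, and $(\alpha)$ is the strong Markov property.

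If $a=b$ and $z\in D$, the law of two identical Brownian motions belongs to $\C(z)$. The first maximization therefore forces $\PP_z$ to stay in $D$. The strong Markov property gives the last claim.
\end{proof}

\begin{lemma}\label{ito}
Each $\PP\in\C(z)$ satisfies the distance inequality with drift $I$ and noise $\sigma(B_t)$.
\end{lemma}

\begin{proof}
For $n\ge2$ choose $\varphi_n\in\T$ with $\varphi_n(r)=r$ on $[\frac1n,n]$ and with $\varphi_n'$ supported in $(\frac1{n+1},n+1)$. By (b), $\varphi_n(\rho)$ is a continuous semimartingale. Let $M^n$ be its martingale part and $A^n$ its part of finite variation.

If $\varphi\in\T$ and $\varphi'$ is supported in $(\frac1n,n)$, then $\varphi=\varphi\circ\varphi_n$. It\^o's formula and (b) give, a.s.\ as measures on the time axis,
\[\varphi'(\rho)\big(dA^n-\tfrac12I_j(B)\,dt\big)+\tfrac12\varphi''(\rho)\big(d\langle M^n\rangle-\sigma^2(B)\,dt\big)\le0.\]
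Choose $\varphi'(r)=e^{\lambda r}$ on a compact subinterval of $(\frac1n,n)$ with rational endpoints, and let $\lambda$ run through $\mathbb Z$. Letting $\lambda\to\pm\infty$, and then taking $\lambda=0$, we find that on $H_n=\{t:\frac1n<\rho_t<n\}$
\[d\langle M^n\rangle=\sigma^2(B)\,dt,\qquad dA^n\le\tfrac12I_j(B)\,dt .\]
Since $\varphi_n=\varphi_n\circ\varphi_{n+1}$, we have $dM^n=dM^{n+1}$ on $H_n$. So $\int1_{H_n}dM^n$ converges in $L^2$ to a continuous martingale $M$ with the required bracket. A compact interval on which $\rho>0$ lies in some $H_n$. Hence (\ref{dist}) holds with $I_j$, and we let $j\to\infty$.
\end{proof}

\begin{theorem}\label{optimal}
Let $a,b>0$ and let $I$ be a drift bound. The following properties are equivalent.
\begin{itemize}
\item[\bf(i)] $\Lambda_{a,b}\le I$.
\item[\bf(ii)] For every continuous $\sigma:X^2_*\to[|a-b|,a+b]$ there is a continuous strong Markov process $(\PP_z)_{z\in X^2}$ on $X^2$ which is a coupling with speeds $a,b$, has property {\rm(a)}, and satisfies the distance inequality with drift $I$ and noise $\sigma(B_t)$.
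\item[\bf(iii)] From each point of $X^2_*$ there starts a coupling with speeds $a,b$ which satisfies the distance inequality with drift $I$ and some noise.
\end{itemize}
If $a=b$, the two particles in {\rm(ii)} can be made to stay together after they meet.
\end{theorem}

\begin{proof}
The three preceding lemmas prove (i)$\Rightarrow$(ii) and the last assertion. The implication (ii)$\Rightarrow$(iii) is trivial.

Assume (iii). Let $z_n\to z\in X^2_*$ and $t_n\downarrow0$. Choose $\varphi\in\T$ equal to the identity near $d(z)$. Apply It\^o's formula to the coupling started at $z_n$, on the time intervals where $\rho$ stays away from $0$. This gives
\[\EE\,\varphi(\rho_{2t_n})\le\varphi(d(z_n))+\frac12\int_0^{2t_n}\EE\Big[\big(\varphi'(d)I_j+(a+b)^2|\varphi''(d)|\big)(B_s)\Big]ds .\]
The function inside the expectation is bounded and continuous, and $B_s\to z$ in probability uniformly for $s\le2t_n$. So the right side equals $d(z_n)+t_nI_j(z)+o(t_n)$. By (\ref{tail}), the left side equals $\EE\rho_{2t_n}+o(t_n)$. Hence $\Lambda_{a,b}(z)\le I_j(z)$ for all $j$.
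\end{proof}

\begin{remark}
Since $\Lambda_{1,1}\le-Kd$, the function $\Lambda_{1,1}$ is itself a drift bound. It is thus the smallest one attained by any coupling with unit speeds, Markovian or not. The range of $\sigma$ cannot be enlarged: on $\R$, property (a) and the Kunita--Watanabe inequality force $|a-b|\le\sigma\le a+b$. Arbitrary initial distributions are obtained by integrating $\PP_z$.
\end{remark}

\section{Variable Curvature and Dimension Bounds}

In this chapter $N\in[1,\infty]$, and $k:X\to\R$ is lower semicontinuous and bounded from below.

\subsection{Bochner Inequality and Gradient Estimate}

\begin{definition}
The space satisfies $\BE(k,N)$ if
\[\int\Big(\tfrac12\Delta\phi\,\Gamma(u)-\phi\,\Gamma(u,\Delta u)\Big)dm\ge\int\phi\,\Big(k\,\Gamma(u)+\frac1N(\Delta u)^2\Big)dm\]
for all $u\in\Dom(\Delta)$ with $\Delta u\in\Dom(\E)$ and all nonnegative $\phi\in\Dom(\Delta)$ with $\phi,\Delta\phi\in L^\infty$.
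\end{definition}

For its equivalence with the Lagrangian condition $\CD(k,N)$ see \cite{EKS,BHS,St2}. By monotone convergence, $\BE(k,N)$ holds if and only if $\BE(\tilde k,N)$ holds for all bounded Lipschitz $\tilde k\le k$. For bounded $k$, let $P^{2k}_t$ be the Feynman--Kac semigroup generated by $\Delta-2k$. We recall a standard fact; compare \cite[Theorem 3.1]{St1} and \cite[Section 3]{St2}.

\begin{lemma}\label{GE}
Let $|k|\le k_0$. Then $\BE(k,N)$ holds if and only if for all $g\in\Dom(\E)$ and $t>0$
\begin{equation}\label{grad}
\Gamma(P_tg)+\frac{2t}Ne^{-2k_0t}(\Delta P_tg)^2\le P_t^{2k}\Gamma(g)\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Under $\BE(k,N)$, for $\phi$ as in the definition,
\begin{align*}
\frac d{ds}\int P^{2k}_s\phi\cdot\Gamma(P_{t-s}g)\,dm&\ge\frac2N\int P_s^{2k}\phi\cdot(\Delta P_{t-s}g)^2dm\\
&\ge\frac2Ne^{-2k_0t}\int\phi\,(\Delta P_tg)^2dm,
\end{align*}
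where the last step is Jensen's inequality. Integration in $s$ gives (\ref{grad}). For the converse, integrate (\ref{grad}) against $\phi$ and differentiate at $t=0$.
\end{proof}

Suppose that $N<\infty$ and $\BE(k,N)$ holds. Then $X$ is proper and geodesic \cite{EKS}, and its heat kernel has a jointly continuous density; see \cite{JLZ}. It follows that $\partial_tP_tg=\Delta P_tg$ is continuous on $(0,\infty)\times X$ for $g\in L^2$. For bounded $k$ and $g\in\Lip_{bs}(X)$, Proposition \ref{facts}(iv) then shows that (\ref{grad}) holds everywhere, with $(\lip P_tg)^2$ in place of $\Gamma(P_tg)$.

\subsection{The Index Bound for $W_1$}

Interpolating simultaneously in space and time, as in \cite{Kuw}, turns (\ref{grad}) into a bound with the constant $N$. To reach $N-1$ we add a multiple of the variance to the mean of the test function. This is an integrated form of the self-improvement of Bochner's inequality through the chain rule; compare \cite{BQ}.

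\begin{proposition}\label{index}
Assume $\BE(k,N)$ with $N<\infty$ and $k$ bounded and Lipschitz. Let $\gamma:[0,\ell]\to X$ be a unit speed geodesic. Let $J,\theta\in C^1([0,\ell])$ with $J>0$ and $\theta(0)=\theta(\ell)=0$. Then for $t\le1/C$
\begin{multline*}
W_1\big(p_{tJ(0)^2}(\gamma_0),p_{tJ(\ell)^2}(\gamma_\ell)\big)\\
\le\ell+t\int_0^\ell\Big[(N-1)J'^2-k(\gamma_s)J^2+(J'-\theta J)^2\Big]ds+Ct^{3/2}.
\end{multline*}
The constant $C$ depends only on $K,N,k$ and on an upper bound for $\ell+\|1/J\|_\infty+\|J\|_{C^1}+\|\theta\|_{C^1}$.
\end{proposition}

\begin{proof}
Let $f\in\Lip_{bs}(X)$ be $1$-Lipschitz. Put $\tau(s)=tJ(s)^2$ and $\beta=J'/J$, so that $\tau'=2\beta\tau$. Consider the Lipschitz functions
\[h(s)=P_{\tau(s)}f(\gamma_s),\qquad V(s)=P_{\tau(s)}(f^2)(\gamma_s)-h(s)^2 .\]
By Kantorovich--Rubinstein duality it suffices to bound $h(\ell)-h(0)$. We may assume
\begin{equation}\label{almost}
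h(\ell)-h(0)\ge\ell-\sqrt t,
\end{equation}
since otherwise the bound is trivial for small $t$. By (\ref{grad}), $|\Delta P_\tau f|\le C/\sqrt\tau$, and so $|P_\tau f-f|\le C\sqrt\tau$. By truncation, the latter estimate also holds for $k$. Therefore
\begin{equation}\label{FK}
P^{2k}_\tau1\le1-2k\tau+C\tau^{3/2}.
\end{equation}

\emph{Step 1: the variance is almost $2\tau$.} For a.e.\ $s$ we have
\[h'\le\lip P_\tau f(\gamma_s)+2\beta\tau\,\Delta P_\tau f(\gamma_s)\le\lip P_\tau f(\gamma_s)+C\sqrt t .\]
Also $\lip P_\tau f\le e^{-K\tau}$. So for a suitable $C_1$ the function $e=1-h'+C_1\sqrt t$ is nonnegative and satisfies $\lip P_\tau f(\gamma_s)\ge1-e(s)$. In particular $(\lip P_\tau f)^2(\gamma_s)\ge1-2e(s)$. Proposition \ref{facts}(iii) now gives
\begin{equation}\label{var}
2\tau-Ct^2-4\tau e\le V\le2\tau+Ct^2 .
\end{equation}
By (\ref{almost}), $\int_0^\ell e\,ds\le C\sqrt t$. Hence $\int_0^\ell|V-2\tau|\,ds\le Ct^{3/2}$. Two integrations by parts yield
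\begin{equation}\label{parts}
\int_0^\ell\frac\theta2V'\,ds=-\int_0^\ell\theta'\tau\,ds+O(t^{3/2})=\int_0^\ell2\theta\beta\tau\,ds+O(t^{3/2}).
\end{equation}

\emph{Step 2: a differential inequality.} Fix a point $s$ at which $h$ and $V$ are differentiable. Freeze $\theta=\theta(s)$ and $c=h(s)$, and put
\[g=f+\frac\theta2(f^2-2cf)\in\Lip_{bs}(X).\]
The derivative of $s'\mapsto P_{\tau(s')}g(\gamma_{s'})$ at $s$ equals $h'+\frac\theta2V'$. By Cauchy--Schwarz and the pointwise form of (\ref{grad}), at the point $\gamma_s$,
\[h'+\frac\theta2V'\le\lip P_\tau g+2\beta\tau\,\Delta P_\tau g\le\big(1+2N\beta^2\tau e^{2k_0\tau}\big)^{1/2}\big(P_\tau^{2k}\Gamma(g)\big)^{1/2}.\]
We have $\Gamma(g)\le1+w$ with $w=2\theta(f-c)+\theta^2(f-c)^2$. At $\gamma_s$, $P_\tau w=\theta^2V$ and $P_\tau|w|\le C\sqrt t$. Hence $P^{2k}_\tau w\le\theta^2V+Ct^{3/2}$. Together with (\ref{FK}) and (\ref{var}) this gives
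\[P^{2k}_\tau\Gamma(g)(\gamma_s)\le1-2k(\gamma_s)\tau+2\theta^2\tau+Ct^{3/2}.\]
Consequently
\[h'+\frac\theta2V'\le1+\tau\big(N\beta^2+\theta^2-k(\gamma_s)\big)+Ct^{3/2}.\]
Integrate over $[0,\ell]$ and subtract (\ref{parts}). The claim follows from the identity $N\beta^2+\theta^2-2\theta\beta=(N-1)\beta^2+(\beta-\theta)^2$.
\end{proof}

\subsection{The Coupling Theorem}

We call speeds $a,b>0$ \emph{admissible} if $N<\infty$ or $a=b$.

\begin{definition}
For $N<\infty$, the \emph{index} of a unit speed geodesic $\gamma:[0,\ell]\to X$ is
\[\mathcal I_{a,b}(\gamma)=\inf_J\int_0^\ell\Big[(N-1)J'(s)^2-k(\gamma_s)J(s)^2\Big]ds,\]
where $J$ runs through the positive $C^1$-functions with $J(0)=a$ and $J(\ell)=b$. For $N=\infty$ put $\mathcal I_{a,a}(\gamma)=-a^2\int_0^\ell k(\gamma_s)ds$. For $x\ne y$ put
\[I_{a,b}(x,y)=\lim_{\eps\to0}\ \sup\big\{\mathcal I_{a,b}(\gamma):\ \gamma_0\in B_\eps(x),\ \gamma_\ell\in B_\eps(y)\big\}.\]
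\end{definition}

The condition $\CD(K,\infty)$ ensures that such geodesics exist. The function $I_{a,b}$ is a drift bound, as one sees by taking $J$ affine. If $X$ is proper, $I_{a,b}(x,y)$ is simply the largest index of a geodesic from $x$ to $y$. If $N=\infty$, then $I_{1,1}=-\underline k\,d$.

\begin{theorem}\label{main}
The following properties are equivalent.
\begin{itemize}
\item[\bf(i)] The Bochner inequality $\BE(k,N)$ holds.
\item[\bf(ii)] $\Lambda_{a,b}\le I_{a,b}$ for all admissible speeds.
\item[\bf(iii)] For all admissible speeds and every continuous $\sigma:X^2_*\to[|a-b|,a+b]$ there is a strong Markov coupling, defined for all starting points, which satisfies the distance inequality with drift $I_{a,b}$ and noise $\sigma(B_t)$.
\item[\bf(iv)] For all admissible speeds and all starting points in $X^2_*$ there is a coupling which satisfies the distance inequality with drift $I_{a,b}$ and some noise.
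\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{optimal}, properties (ii), (iii) and (iv) are equivalent.

\smallskip
(i)$\Rightarrow$(ii): For $N=\infty$, Theorem \ref{BHS} gives (iv) with zero noise, after a rescaling of time. Let $N<\infty$. Choose $(x_n,y_n)\to(x,y)$ and $t_n\downarrow0$ realizing the upper limit in (\ref{Lambda}). Since $X$ is proper and geodesic, after passing to a subsequence there are geodesics $\gamma^n$ from $x_n$ to $y_n$ which converge to a geodesic $\gamma:[0,\ell]\to X$ from $x$ to $y$.

Fix a bounded Lipschitz $\tilde k\le k$, and functions $J,\theta$ as in Proposition \ref{index} with $J(0)=a$, $J(\ell)=b$. Apply the proposition to $\gamma^n$, with $J$ and $\theta$ reparametrized linearly. In the limit,
\[\Lambda_{a,b}(x,y)\le\int_0^\ell\Big[(N-1)J'^2-\tilde k(\gamma_s)J^2+(J'-\theta J)^2\Big]ds .\]
Let $\theta\to J'/J$ in $L^2$ and $\tilde k\uparrow k$, and minimize over $J$.

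\smallskip
(iii)$\Rightarrow$(i): We adapt the duality argument of \cite{Kuw,BHS}. Fix a Lipschitz $\tilde k\le k$ with $|\tilde k|\le k_0$, a time $t>0$, and $\beta\in\R$. If $N=\infty$, take $\beta=0$ and read $N\beta^2$ as $0$. Let $\delta=d(x,y)>0$ be small. Take the coupling from $(x,y)$ with speeds $a=1-\beta\delta$, $b=1$ and noise $|\beta|\delta$. Write $X_s=B^1_{2s}$, $Y_s=B^2_{2s}$ and $r_s=d(X_s,Y_s)$. Constants will not depend on $\delta$.

The affine choice of $J$ shows that, with $r=d(x',y')$,
\[I_{a,1}(x',y')\le\frac{(N-1)\beta^2\delta^2}r-\tilde k(y')\,r+Cr\,(\delta+r\wedge1).\]
Apply It\^o's formula to $(r_s-\eta)_+^p$ for $p=2,4$ and let $\eta\to0$. Up to the differential of a local martingale,
\[d(r_s^p)\le p\Big[(N+p-2)\beta^2\delta^2r_s^{p-2}-\tilde k(Y_s)\,r_s^p+Cr_s^p(\delta+r_s\wedge1)\Big]ds .\]
Localization and Gronwall's lemma give $\EE r_s^2\le C\delta^2$ and then $\EE r_s^4\le C\delta^4$, for $s\le t$. Put $A_t=\int_0^t\tilde k(Y_s)ds$. The case $p=2$ now yields
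\[\EE\big[e^{2A_t}r_t^2\big]\le\delta^2Q+C\delta^3,\qquad Q=1+2N\beta^2te^{2k_0t}.\]

Let $f\in\Lip_{bs}(X)$ and $\eta>0$. Let $G_\eta(y')$ be the supremum of $|f(x')-f(y')|/d(x',y')$ over $0<d(x',y')<\eta$. Since $\PP(r_t\ge\eta)\le C\delta^2/\eta^2$, Cauchy--Schwarz gives
\[\big|P_tf(y)-P_{a^2t}f(x)\big|\le\delta\,(Q+C\delta)^{1/2}\big(P_t^{2\tilde k}G_\eta^2(y)\big)^{1/2}+C\delta^2/\eta^2 .\]
The function $P_t^{2\tilde k}G_\eta^2$ is continuous, by Duhamel's formula and Proposition \ref{facts}(i). The curve $s\mapsto P_sf$ is smooth in $L^2$ for $s>0$. So for a.e.\ $x$ the function $s\mapsto P_sf(x)$ is differentiable at $t$, with derivative $\Delta P_tf(x)$. For such $x$, divide by $\delta$ and let $y\to x$ along a sequence realizing the slope of $P_tf$. Then let $\eta\to0$. With a sign that does not depend on $\beta$,
\[\big(\pm\lip P_tf+2\beta t\,\Delta P_tf\big)^2(x)\le Q\cdot P_t^{2\tilde k}\big((\lip f)^2\big)(x).\]
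Optimizing in $\beta$ gives (\ref{grad}) for $\tilde k$ and $f$, with $(\lip f)^2$ in place of $\Gamma(f)$ on the right. Every $g\in\Dom(\E)$ is the $L^2$-limit of functions $f_n\in\Lip_{bs}(X)$ with $\lip f_n\to|\nabla g|$ in $L^2$ \cite{AGS1}. Hence (\ref{grad}) holds in general, and Lemma \ref{GE} gives $\BE(\tilde k,N)$.
\end{proof}

\subsection{Constant Bounds}

Let $1<N<\infty$ and $\kappa=K/(N-1)$. Let $\sn$ solve $\sn''+\kappa\,\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and put $\cs=\sn'$.

\begin{corollary}\label{const}
Assume $\BE(K,N)$. Then there are strong Markov couplings with unit speeds, whose components stay together after they meet, with the following properties.
\begin{itemize}
\item[\bf(i)] \emph{(Parallel coupling.)} Almost surely
\[\sn(\rho_{s+t}/2)\le e^{-Kt/2}\,\sn(\rho_s/2)\qquad(\forall s,t\ge0).\]
\item[\bf(ii)] \emph{(Coupling by reflection.)} Until the particles meet,
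\[d\rho_t\le2\,dW_t-K\,\frac{\sn(\rho_t/2)}{\cs(\rho_t/2)}\,dt\]
for a real Brownian motion $W$.
\end{itemize}
If $N$ is an integer, the total variation distance between $p_t(x)$ and $p_t(y)$ is at most the corresponding distance for two points at distance $d(x,y)$ in the $N$-dimensional simply connected space form of curvature $\kappa$.
\end{corollary}

\begin{proof}
The choice $J(s)=\cs(s-\ell/2)/\cs(\ell/2)$ gives
\begin{equation}\label{model}
I_{1,1}\le-2K\,\frac{\sn(d/2)}{\cs(d/2)},
\end{equation}
provided $\ell=d<\pi/\sqrt\kappa$ in the case $K>0$. If $K>0$ and $\ell\ge\pi/\sqrt\kappa$, the functions $J=1+c\sin(\pi s/\ell)$ with $c\to\infty$ show that $I_{1,1}=-\infty$. By (\ref{dist}), distances larger than $\pi/\sqrt\kappa$ then do not occur, and $\rho$ spends no time at $\pi/\sqrt\kappa$. Theorem \ref{main} with $\sigma=0$ and the chain rule give (i). The choice $\sigma=2$ gives (ii).

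For the last claim we may assume by continuity that $d(x,y)<\pi/\sqrt\kappa$ if $K>0$. Let $\bar\rho$ solve the equation corresponding to (ii), with the same $W$ and the same initial value. Its drift is nonincreasing if $K\ge0$ and Lipschitz if $K<0$. Hence $\rho\le\bar\rho$ until the particles meet, and the total variation distance is at most $\PP(\bar\rho>0\text{ on }[0,2t])$. This probability is the total variation distance in the space form \cite[Section 2]{KS}.
\end{proof}

\begin{remark}
For $K\ne0$, (i) strictly improves the bound $\rho_{s+t}\le e^{-Kt/2}\rho_s$ of \cite{St1}. For $K<0$, (\ref{model}) gives $\rho_{s+t}\le\rho_s+t\sqrt{|K|(N-1)}$, so the growth is linear instead of exponential. The total variation comparison was proved in \cite{KS} for weighted manifolds and for certain limits of them.

The drift in (\ref{model}) is sharp. In the space form, let $f$ be the signed distance from the hypersurface bisecting $x$ and $y$. Then $\Delta f=-K\sn(f)/\cs(f)$. Testing $W_1$ with $f$ shows that $\Lambda_{1,1}$ is at least the right side of (\ref{model}). By Theorem \ref{optimal}, no coupling there attains a smaller drift bound.
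\end{remark}

\begin{corollary}\label{endpoint}
Let $K'\in\R$. If $W_1(p_t(x),p_t(y))\le e^{-K't}d(x,y)$ for all $x,y,t$, then $X$ is an $\RCD(K',\infty)$ space.
\end{corollary}

\begin{proof}
The hypothesis gives $\Lambda_{a,a}\le-a^2K'd$. Apply Theorem \ref{main} with $k=K'$ and $N=\infty$.
\end{proof}

\section{$W_1$-Contraction without an A Priori Curvature Bound}

We now drop the assumption that $X$ is an $\RCD$ space, and keep only the hypotheses in the first paragraph of Chapter 1. Corollary \ref{endpoint} then fails.

\begin{example}
Let $X=\R$ with $m=dx+\delta_0$. The energy is $\int f'^2dx$ on the continuous $W^{1,2}$-functions, so those hypotheses hold. The associated process is sticky Brownian motion, a continuous strong Markov martingale. Two copies which move independently until they meet, and together afterwards, keep their order. Hence $W_1(p_t(x),p_t(y))=|x-y|$.

However, $\CD(K,\infty)$ fails for every $K$. Both $\delta_0$ and the uniform distribution on $[1,2]$ have entropy $0$. The geodesic between them is uniform on $[s,2s]$ at time $s$, and its entropy $\log(1/s)$ is unbounded.
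\end{example}

In this example the weak gradient of every function vanishes at the atom. We exclude this defect by the \emph{eikonal property}:
\begin{equation}\label{eik}
|\nabla d(\cdot,A)|=1\quad\text{a.e.\ on }X\setminus A,\quad\text{for every closed }A\ne\emptyset .
\end{equation}
It holds whenever $|\nabla f|=\lip f$ a.e.\ for Lipschitz $f$. By \cite{Ch}, this covers all locally doubling spaces with a local Poincar\'e inequality, and thus all $\RCD(K,N)$ spaces with $N<\infty$. We do not know whether it holds on every $\RCD(K,\infty)$ space.

Let $\KK$ be the closed convex set of $1$-Lipschitz functions in $L^2(X,m)$. For $G\in L^2$, let $\bar G$ be its metric projection onto $\KK$. It is characterized by
\begin{equation}\label{proj}
\langle G-\bar G,\,H-\bar G\rangle\le0\qquad(\forall H\in\KK).
\end{equation}

\begin{lemma}\label{contact}
Assume (\ref{eik}), and let $G\in L^2$ be continuous. Then $|\nabla\bar G|=1$ a.e.\ on $\{G\ne\bar G\}$.
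\end{lemma}

\begin{proof}
By symmetry it suffices to treat the open set $\{G>\bar G\}$. Let $O=B_R(x_0)\ne X$ be a ball in this set, and put
\[H(x)=\inf_{y\notin O}\big[\bar G(y)+d(x,y)\big].\]
Then $H\in\KK$ and $H\ge\bar G$, with equality outside $O$. By (\ref{proj}), $H=\bar G$.

Put $c=\bar G(x_0)-R/3$ and $A=\{\bar G\le c\}$. Let $x\in B_{R/4}(x_0)$, so that $0<\bar G(x)-c\le7R/12$. For $0<\eta<R/6$ choose $y\notin O$ with $\bar G(y)+d(x,y)\le\bar G(x)+\eta$. Since $d(x,y)\ge3R/4$, we have $\bar G(y)<c$. A curve from $x$ to $y$ of length at most $d(x,y)+\eta$ therefore contains a point $y'$ with $\bar G(y')=c$. For this point,
\[d(x,y')\le d(x,y)+\eta-\big(c-\bar G(y)\big)\le\bar G(x)-c+2\eta .\]
Thus $d(x,A)\le\bar G(x)-c$, and the reverse inequality holds because $\bar G$ is $1$-Lipschitz. So $\bar G=c+d(\cdot,A)$ on $B_{R/4}(x_0)$, and (\ref{eik}) applies by locality.
\end{proof}

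\begin{theorem}\label{noapriori}
Assume (\ref{eik}), and let $K\in\R$. Then $X$ is an $\RCD(K,\infty)$ space if and only if
\begin{equation}\label{lipc}
\Lip(P_tf)\le e^{-Kt}\Lip(f)
\end{equation}
for all $t>0$ and all bounded Lipschitz $f\in L^2(X,m)$.
\end{theorem}

\begin{proof}
Necessity is contained in Proposition \ref{facts}. Assume (\ref{lipc}). The heat flow preserves mass \cite{AGS1}. By (\ref{lipc}), the heat flows at time $t$ of the normalized restrictions of $m$ to $B_{1/n}(x)$ form a Cauchy sequence in the bounded Lipschitz metric. Their limits $p_t(x)$ are Markov kernels which represent the continuous version of $P_tf$ for $f\in\Lip_{bs}(X)$.

We prove (\ref{step1}) without any curvature bound. With the notation of that proof, put $G_t=e^{Kt}\lambda_tZ_t$. We have to show that $G_t\in\KK$. By (\ref{lipc}), $G_t$ and $\Gamma(G_t)$ are uniformly bounded on bounded time intervals. The curve $G_t$ is continuous in $L^2$ with $G_0=F\in\KK$. For $t>0$ it is locally Lipschitz in $L^2$, and the chain rule gives
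\[\partial_tG=\Delta G+KG+\frac{e^{-2Kt}}{\lambda_t^2}\,G\,\big(1-\Gamma(G)\big).\]

Fix $t>0$ and put $w=G-\bar G$. We argue as in the invariance criterion of \cite{Ouh}. By (\ref{lipc}) and truncation, $e^{Ks}P_s$ preserves $\KK$. So (\ref{proj}) implies
\[\frac1s\langle\bar G-P_s\bar G,w\rangle\ge\frac{1-e^{-Ks}}s\langle\bar G,w\rangle .\]
The forms $\E_s(f,g)=\frac1s\langle f-P_sf,g\rangle$ are nonnegative and increase to $\E$ as $s\downarrow0$. The last inequality gives $\E_s(\bar G,\bar G)\le\E_s(\bar G,G)+C$ for $s\le1$. Hence $\bar G\in\Dom(\E)$, and in the limit $\E(\bar G,w)\ge K\langle\bar G,w\rangle$.

By Lemma \ref{contact}, a.e.\ on $\{w\ne0\}$,
\[|1-\Gamma(G)|=|\Gamma(\bar G)-\Gamma(G)|\le C|\nabla w| .\]
The functional $\frac12\operatorname{dist}^2(\cdot,\KK)$ on $L^2$ is differentiable, with gradient $w$ at $G$. Therefore
\[\frac d{dt}\frac12\|w\|_2^2=\langle w,\partial_tG\rangle\le-\E(w)+K\|w\|_2^2+C\|w\|_2\,\E(w)^{1/2}\le C'\|w\|_2^2 .\]
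Since $w=0$ at time $0$, Gronwall's lemma gives $w\equiv0$. This proves (\ref{step1}).

Step 2 in the proof of Lemma \ref{gauss} uses only (\ref{step1}) and the chain rule, so that lemma holds on $X$. Apply it to $f=-d(\cdot,A)$ with $\alpha=0$ and $r=e^{-Kt}d(x,y)$. For every closed set $A$ we obtain
\[p_t(y,A)\le p_t\big(x,\{d(\cdot,A)\le r\}\big).\]
By Strassen's theorem, $W_\infty(p_t(x),p_t(y))\le e^{-Kt}d(x,y)$. So the heat flow contracts $W_2$ by the factor $e^{-Kt}$, and $X$ is an $\RCD(K,\infty)$ space by \cite{AGS3}.
\end{proof}

Thus, on spaces with the eikonal property, the standing assumption of Theorems \ref{optimal} and \ref{main} may be replaced by the Lipschitz estimate (\ref{lipc}) for some $K\in\R$.

\end{document}
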